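\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\On}{\mathrm{On}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Trichotomy for short sequences]{When the Trichotomy Theorem Holds for Short Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the ideals over $\ka$ for which the Trichotomy Theorem fails at length $\ka^+$. For regular $\ka$ it fails for the bounded ideal, and it fails for an ultrafilter exactly when the ultrafilter is regular. The proof also shows, in ZFC, that regular ultrapowers over a regular $\ka$ are $\ka^{++}$-universal.
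\end{abstract}
\maketitle

\section{Introduction}

Shelah's Trichotomy Theorem \cite{CA} classifies the sequences of ordinal functions on $\ka$ which increase modulo an ideal $I$ and whose length is a regular cardinal above $\ka^+$. Its conclusion is trivial for regular lengths up to $\ka$, so $\ka^+$ is the only regular length at which it can fail.

Kojman and Shelah \cite{KjSh} showed that it does fail there. For each $\ka$ they build a sequence, and then an ultrafilter to fit the sequence. This gives no information about an ideal which is prescribed in advance, such as the ideal of finite subsets of $\om$. In the other direction, a theorem of Ahmed \cite{Ahmed} yields the trichotomy at $\ka^+$ if, for some regular $\theta\le\ka$, among any $\theta$ sets outside $I$ there are $\theta$ with a common point. The question that remains is for exactly which ideals the theorem extends to $\ka^+$.

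We answer it with a necessary and sufficient condition, valid for every $\ka$ and every ideal (Theorem \ref{main}). For regular $\ka$ the condition simplifies, and we obtain the following in ZFC. The trichotomy at $\ka^+$ fails for the ideal of bounded sets. It fails for an ultrafilter if and only if the ultrafilter is regular. It fails for a non-principal $\ka$-complete ideal over $\ka>\om$ if and only if the ideal is not $\ka^+$-saturated. For singular $\ka$ we show that the simplified condition is correct precisely when the trichotomy fails for the bounded ideal. This is so under $\square_\ka$, and is not so if a strongly compact cardinal lies strictly between $\cf\ka$ and $\ka$.

The problem turns out to be tied to Conjecture 19 of Chang and Keisler \cite{CK}, that ultrapowers by a regular ultrafilter over $\ka$ are $\ka^{++}$-universal. Kennedy and Shelah \cite{KS1,KS2} proved this equivalent to a finite square principle, which they derived from a two-cardinal transfer principle, and so from GCH for regular $\ka$. Kennedy, Shelah and V\"a\"an\"anen showed that it can fail at singular cardinals \cite{KSV1}. At regular cardinals they proved it in ZFC for the ``doubly$^+$ regular'' filters, and asked whether it can fail for other regular filters \cite{KSV2}. We prove it in ZFC for every regular ultrafilter over every regular cardinal (Theorem \ref{universal}).

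\section{The Characterization}

Throughout, $\ka$ is an infinite cardinal and $\la=\ka^+$. Ideals and filters are proper, and $J$ denotes the ideal of bounded subsets of $\ka$. The power $\la^\om$ is an ordinal power.

Let $I$ be an ideal over $\ka$. Sets outside $I$ are \emph{positive}, and ``for almost all $i$'' means for all $i$ outside some member of $I$. The relations $=_I$, $<_I$, $\le_I$ between functions, and $=_I$, $\su_I$ between sets, are understood accordingly. A sequence \emph{stabilizes} if it is eventually constant modulo $I$. An \emph{exact upper bound} of a $<_I$-increasing sequence $\ov f$ is a function $f$ such that $f_\al\le_I f$ for all $\al$, and every $g<_I f$ satisfies $g<_I f_\al$ for some $\al$. Notions defined for ideals apply to filters by duality.

We recall the theorem; see \cite[II,1.2]{CA} or \cite{eub}.

\begin{theorem}[Shelah]\label{tri}
Let $I$ be an ideal over $\ka$, let $\tau>\ka^+$ be regular, and let $\ov f=\seq{f_\al:\al<\tau}\su\On^\ka$ be $<_I$-increasing. At least one of the following is true.
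\begin{enumerate}
\item Some exact upper bound $f$ of $\ov f$ has $\cf f(i)>\ka$ for every $i$.
\item For some ultrafilter $U$ disjoint from $I$ and some sets of ordinals $S(i)$ of size at most $\ka$, each $\al<\tau$ admits $h\in\prod_{i<\ka}S(i)$ and $\be<\tau$ with $f_\al<_U h<_U f_\be$.
\item For some $g\in\On^\ka$, the sets $\{i:f_\al(i)>g(i)\}$, $\al<\tau$, do not stabilize.
\end{enumerate}
\end{theorem}

A \emph{counter-example} for $I$ is a $<_I$-increasing sequence of length $\la$ in $\On^\ka$ which satisfies none of (1), (2), (3).

A sequence $\ov F=\seq{F_\be:\be<\la}$ of functions $F_\be:\ka\to[\be]^{<\om}$ is \emph{coherent} modulo $I$ if, whenever $\al<\be<\la$,
\[
F_\be(i)\cap\al=F_\al(i)\quad\text{for almost all }i.
\]
It is \emph{nontrivial} if it does not stabilize. It has \emph{width one} if $|F_\be(i)|\le1$ for all $\be,i$, and \emph{finite width} if $\sup_\be|F_\be(i)|<\om$ for each $i$. We identify a set of ordinals with its increasing enumeration, and put
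\[
T_i=\{F_\be(i)\cap\al:\al,\be<\la\}.
\]
Call $\ov F$ \emph{well-founded} if for no $i$ is there an infinite sequence all of whose finite initial segments lie in $T_i$. A sequence of finite width is well-founded.

Finally, $I$ is \emph{somewhere regular} if there are a positive set $A$ and a function $u:\ka\to[\ka]^{<\om}$ such that each $\xi<\ka$ belongs to $u(i)$ for almost all $i\in A$. For $A=\ka$ this is the usual definition of regularity of the dual filter. In particular, an ultrafilter is somewhere regular if and only if it is regular.

\begin{theorem}\label{main}
Let $I$ be an ideal over an infinite cardinal $\ka$.
\begin{enumerate}
\item[(A)] $I$ has a counter-example if and only if there is a nontrivial well-founded coherent sequence modulo $I$.
\item[(B)] If $\ka$ is regular, then $J$ has a counter-example.
\item[(C)] If $J$ has a counter-example, so in particular if $\ka$ is regular, the following are equivalent:
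\begin{enumerate}
\item[(a)] $I$ has a counter-example with all values below $\la^\om$;
\item[(b)] $I$ has a counter-example;
\item[(c)] there is a nontrivial coherent sequence modulo $I$;
\item[(d)] $I$ is somewhere regular, or there is a nontrivial coherent sequence of width one modulo $I$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We begin with a normalization. Call a coherent $\ov G$ \emph{reduced} if $\{i:\al\in G_{\al+1}(i)\}$ is positive for every $\al<\la$. A reduced sequence is nontrivial.

\begin{fact}\label{reduce}
If $\ov F$ is a nontrivial coherent sequence, there is a reduced one $\ov G$ with $\sup_\be|G_\be(i)|\le\sup_\be|F_\be(i)|$ for all $i$.
\end{fact}

\begin{proof}
Choose a continuous increasing sequence $\seq{\de_\al:\al<\la}$ in $\la$, with $\de_0=0$, so that $F_{\de_{\al+1}}$ and $F_{\de_\al}$ differ on a positive set. Let $G_\be(i)$ be the set of $\al<\be$ for which $F_{\de_\be}(i)$ meets $[\de_\al,\de_{\al+1})$.
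\end{proof}

The first claim adapts two devices from \cite{KjSh}: lexicographically ordered strings of digits, and a decreasing sequence of upper bounds.

\begin{claim}\label{suff}
If there is a nontrivial well-founded coherent sequence $\ov F$ modulo $I$, then $I$ has a counter-example. If $\ov F$ has finite width, its values can be taken below $\la^\om$.
\end{claim}

\begin{proof}
Order the set
\[
L_i=\{t\cup\{\ga\}:t\in T_i,\ t\su\ga\le\la\}
\]
lexicographically, placing a sequence before its proper extensions. This is a well-ordering. Indeed, consider an infinite descending sequence in $L_i$. If all its terms from some point on begin with $t$, then none of these terms equals $t$, and their next entries form a non-increasing, hence eventually constant, sequence of ordinals. Repeating this, we obtain an infinite sequence whose finite initial segments are proper initial segments of members of $L_i$. They all lie in $T_i$, which is impossible.

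Let $o_i$ be the isomorphism of $L_i$ with an ordinal. If $|F_\be(i)|\le n$ for all $\be$, then padding with zeros on the right embeds $L_i$ in $(\la+1)^{n+1}<\la^\om$. Define
\[
f_\be(i)=o_i(F_\be(i)\cup\{\be\}),\qquad g_\be(i)=o_i(F_\be(i)\cup\{\la\}).
\]
If $\al<\be$ and $F_\be(i)\cap\al=F_\al(i)$, then
\[
f_\al(i)<f_\be(i)<g_\be(i)\le g_\al(i),
\]
and the last inequality is strict when $F_\be(i)\ne F_\al(i)$. So $\ov f$ is $<_I$-increasing, and $f_\al<_I g_\be$ for all $\al,\be$.

For every set $Z$ of at most $\ka$ ordinals there is $\de<\la$ such that
\begin{equation}\label{gap}\tag{$*$}
Z\cap[f_\de(i),g_\de(i))=\emptyset\quad\text{for all }i<\ka.
\end{equation}
To see this, take $\de$ above all ordinals less than $\la$ which occur in some $o_i^{-1}(z)$ with $z\in Z$, $i<\ka$. A member of $L_i$ whose position lies in $[f_\de(i),g_\de(i))$ begins with $F_\de(i)$ and continues with an entry in $[\de,\la)$, so its position is not in $Z$.

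Suppose $f$ is an exact upper bound of $\ov f$, and apply \eqref{gap} to $Z=\ran f$. From $f_\de\le_I f$ we get $g_\de\le_I f$. By nontriviality there is $\be>\de$ such that $A=\{i:g_\be(i)<g_\de(i)\}$ is positive. The function equal to $g_\be$ on $A$ and to $0$ elsewhere is $<_I f$, but is not $<_I f_\al$ for any $\al$. Thus (1) fails.

Suppose $U$ and $S(i)$ witness (2), and apply \eqref{gap} to $Z=\bigcup_iS(i)$. There are $h\in\prod_iS(i)$ and $\be$ with $f_\de<_Uh<_Uf_\be<_Ug_\de$, contrary to \eqref{gap}.

Given $g\in\On^\ka$, apply \eqref{gap} to $Z=\ran g$. For each $\be>\de$ and almost all $i$, the values $f_\de(i)$ and $f_\be(i)$ lie in an interval which omits $g(i)$. So the sets in (3) stabilize, and (3) fails.
\end{proof}

For the converse we run the usual proof of Theorem \ref{tri} for $\la$ steps, and record the steps at which the upper bounds drop.

\begin{claim}\label{nec}
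If $I$ has a counter-example $\ov f$, then there is a reduced well-founded coherent sequence modulo $I$.
\end{claim}

\begin{proof}
First, $\ov f$ has no exact upper bound at all. Suppose $f$ is one; we may assume that $f(i)>0$ for all $i$. As (1) fails, $A=\{i:\cf f(i)\le\ka\}$ is positive. Take an ultrafilter $U$ which contains $A$ and is disjoint from $I$. Let $S(i)\su f(i)$ be cofinal and of size at most $\ka$ for $i\in A$, and let $S(i)=\{0\}$ otherwise. For each $\al$ some $h\in\prod_iS(i)$ satisfies $f_{\al+1}\le_Uh$, and by exactness $h<_If_\be$ for some $\be$. This gives (2), a contradiction.

Fix an ordinal $\Theta$ above all values of $\ov f$. Let $S$ be a set of at most $\ka$ ordinals with maximum $\Theta$, and put $\pi_S(x)=\min(S\sm x)$ for $x\le\Theta$. We show that the $\le_I$-increasing sequence $h_\be=\pi_S\circ f_\be$ stabilizes. As (3) fails, for each $\be$ there is a set $t_\be$ such that
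\[
\{i:f_\ga(i)>h_\be(i)\}=_It_\be\quad\text{for all large }\ga.
\]
The sets $t_\be$ decrease modulo $I$. If all are positive, they belong to one ultrafilter $U$ disjoint from $I$. Then $f_\al<_Uh_{\al+1}<_Uf_\ga$ for each $\al$ and all large $\ga$, which is (2). Hence some $t_\be\in I$. For all large $\ga$ we then have $f_\ga\le_Ih_\be$, and so $h_\ga=_Ih_\be$. Denote this stable value by $g_S:\ka\to S$. It is an upper bound of $\ov f$.

Define an increasing sequence $\seq{S_\al:\al<\la}$ of such sets, writing $\pi_\al,g_\al$ for $\pi_{S_\al},g_{S_\al}$. Let $S_0=\{\Theta\}$ and take unions at limits. Since $g_\al$ is not exact, there is $k:\ka\to\Theta$ with $k<_Ig_\al$ such that $\{i:f_\be(i)\le k(i)\}$ is positive for every $\be$. Let $S_{\al+1}=S_\al\cup\ran k$. Taking $\be$ so large that $g_{\al+1}=_I\pi_{\al+1}\circ f_\be$, we see that $g_{\al+1}(i)\le k(i)<g_\al(i)$ on a positive set.

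For $\al\le\be$ we have $\pi_\be\le\pi_\al$ and $\pi_\al\circ\pi_\be=\pi_\al$, and therefore $\pi_\al\circ g_\be=_Ig_\al$. Put
\[
F_\be(i)=\{\al<\be: g_{\al+1}(i)=\pi_{\al+1}(g_\be(i))<\pi_\al(g_\be(i))\}.
\]
If $\al<\ga$ both belong to $F_\be(i)$, then
\[
g_{\ga+1}(i)<\pi_\ga(g_\be(i))\le\pi_{\al+1}(g_\be(i))=g_{\al+1}(i).
\]
The two ends of this inequality do not depend on $\be$. So each $F_\be(i)$ is finite and $\ov F$ is well-founded.

Let $\ga<\be$. For almost all $i$ we have $\pi_\ga(g_\be(i))=g_\ga(i)$. For such $i$, $\pi_\al(g_\be(i))=\pi_\al(g_\ga(i))$ for all $\al\le\ga$, and so $F_\be(i)\cap\ga=F_\ga(i)$. Thus $\ov F$ is coherent. It is reduced because $\al\in F_{\al+1}(i)$ for almost all $i$ with $g_{\al+1}(i)<g_\al(i)$.
\end{proof}

Claims \ref{suff} and \ref{nec} prove (A). We turn to (B). A \emph{tower} modulo $I$ is a $\su_I$-increasing sequence $\seq{A_\be:\be<\la}$ of subsets of $\ka$ with $A_{\be+1}\sm A_\be\notin I$ for all $\be$. The next claim is a form of the classical construction of coherent injections, familiar from Aronszajn trees.

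\begin{claim}\label{tower}
Let $\ka$ be regular and let $I$ be $\ka$-complete. If there is a tower modulo $I$, there is a reduced coherent sequence of width one modulo $I$.
\end{claim}

\begin{proof}
We define $F_\be$ by recursion, with $F_\be(i)=\emptyset$ for $i\notin A_\be$. Let $F_{\be+1}(i)$ be $F_\be(i)$ on $A_{\be+1}\cap A_\be$, be $\{\be\}$ on $A_{\be+1}\sm A_\be$, and be empty elsewhere. This preserves coherence and makes the sequence reduced.

For limit $\be$, fix an increasing cofinal sequence $\seq{\be_\xi:\xi<\cf\be}$. The set
\[
N_\xi=\{i:F_{\be_\xi}(i)\cap\be_\eta\ne F_{\be_\eta}(i)\text{ for some }\eta<\xi\}
\]
is in $I$. Let $\xi(i)$ be the least $\xi$ with $F_{\be_\xi}(i)\ne\emptyset$. Put $F_\be(i)=F_{\be_{\xi(i)}}(i)$ if $\xi(i)$ exists and $i\in A_\be\sm N_{\xi(i)}$, and $F_\be(i)=\emptyset$ otherwise.

Fix $\eta<\cf\be$, and let $i$ lie outside $(A_{\be_\eta}\sm A_\be)\cup\bigcup_{\xi\le\eta}N_\xi\in I$. If $F_{\be_\eta}(i)\ne\emptyset$, then $i\in A_\be$ and $\xi(i)\le\eta$, so $F_\be(i)$ is a nonempty subset of the singleton $F_{\be_\eta}(i)$. If $F_{\be_\eta}(i)=\emptyset$, then either $F_\be(i)=\emptyset$, or $\xi(i)>\eta$ and $i\notin N_{\xi(i)}$. In all cases $F_\be(i)\cap\be_\eta=F_{\be_\eta}(i)$.
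\end{proof}

For regular $\ka$ there is a tower modulo $J$. Take, by diagonalization, a $<_J$-increasing sequence $\seq{h_\be:\be<\la}$ in $\ka^\ka$, and transfer the sets $\{(\xi,\eta):\eta<h_\be(\xi)\}$ to $\ka$ by a bijection of $\ka\times\ka$ with $\ka$. So Claims \ref{tower} and \ref{suff} prove (B).

Two more claims are needed for (C).

\begin{claim}\label{dich}
For every $\ka$ and $I$, condition {\rm(c)} implies condition {\rm(d)}.
\end{claim}

\begin{proof}
Let $\ov F$ be coherent and nontrivial, and suppose that all coherent sequences of width one stabilize. For fixed $\al$, keeping only the least element of $F_\be(i)\sm\al$, when there is one, gives a coherent sequence of width one. Hence there is $\al^*$ with $\al<\al^*<\la$ such that for each $\be\ge\al^*$ and almost all $i$,
\[
F_\be(i)\not\su\al\quad\Longrightarrow\quad F_\be(i)\cap[\al,\al^*)\ne\emptyset.
\]
Choose an increasing sequence $\seq{\al_\xi:\xi\le\ka}$ in $\la$ with $\al_{\xi+1}=\al_\xi^*$. Choose $\be>\al_\ka$ for which $A=\{i:F_\be(i)\not\su\al_\ka\}$ is positive. Then $A$ and
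\[
u(i)=\{\xi<\ka:F_\be(i)\cap[\al_\xi,\al_{\xi+1})\ne\emptyset\}
\]
witness that $I$ is somewhere regular.
\end{proof}

The following is the main step. We make $\la$ attempts to transfer a coherent sequence from $J$ to $I$. If every attempt stabilizes, the stable values themselves fit together into a nontrivial sequence.

\begin{claim}\label{transfer}
Suppose that there is a nontrivial coherent sequence of width one modulo $J$. If $I$ is somewhere regular, then there is a nontrivial coherent sequence of finite width modulo $I$.
\end{claim}

\begin{proof}
Let $A$ and $u$ witness that $I$ is somewhere regular. We may assume $A=\ka$: work modulo $\{X:X\cap A\in I\}$, and at the end make all values empty outside $A$.

By Fact \ref{reduce}, fix a reduced coherent sequence $\ov P$ of width one modulo $J$. Thus each set
\[
Y_\al=\{\xi<\ka:P_{\al+1}(\xi)=\{\al\}\}
\]
is unbounded. If $\be>\al$, then $P_\be(\xi)=\{\al\}$ for all large $\xi\in Y_\al$. Let
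\[
\nu_\al(i)=\max(u(i)\cap Y_\al),\qquad u_\al(i)=\{\xi\in u(i):\xi\ge\nu_\al(i)\},
\]
where $\max\emptyset=0$. Each member of $Y_\al$ lies in $u(i)$ for almost all $i$. Hence, for each $\xi<\ka$, almost all $i$ satisfy $\xi\le\nu_\al(i)\in u(i)\cap Y_\al$. It follows that for any $\al$ and any $\ga\le\be<\la$, almost all $i$ satisfy
\begin{equation}\label{top}\tag{$\dagger$}
P_\be(\xi)\cap\ga=P_\ga(\xi)\quad\text{for every }\xi\in u_\al(i).
\end{equation}
So for each $\al$ the functions
\[
F^\al_\be(i)=\bigcup\{P_\be(\xi):\xi\in u_\al(i)\}\qquad(\be<\la)
\]
form a coherent sequence modulo $I$, and $|F^\al_\be(i)|\le|u(i)|$. If one of these sequences is nontrivial we are done. Assume, then, that for each $\al$ the sequence $\ov F^\al$ is constant modulo $I$ from some $\al^*>\al$ on.

Let $w_\be(i)$ be the finite list obtained by letting $\xi$ run through $u(i)$ in \emph{decreasing} order and writing down the element of $P_\be(\xi)$ whenever there is one. Call an entry of a list a \emph{record} if it exceeds all earlier entries, and let $R_\be(i)$ be the set of records of $w_\be(i)$.

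Fix $\al$ and $\be\ge\al^*$. For almost all $i$ we have $F^\al_\be(i)\su\al^*$, and so, by \eqref{top}, $P_\be$ and $P_{\al^*}$ agree on $u_\al(i)$. Also, for almost all $i$ the least element of $u_\al(i)$ is $\nu_\al(i)$, and $P_{\al^*}(\nu_\al(i))=\{\al\}$. Therefore, for almost all $i$, the lists $w_\be(i)$ and $w_{\al^*}(i)$ have a common initial segment which ends with $\al$. In both lists, every record smaller than $\al$ occurs in this segment. So does the first entry which is at least $\al$; this entry is a record, and it is below $\al^*$. Thus, for almost all $i$,
\begin{equation}\label{rec}\tag{$\ddagger$}
R_\be(i)\cap\al=R_{\al^*}(i)\cap\al\quad\text{and}\quad R_\be(i)\cap[\al,\al^*)\ne\emptyset.
\end{equation}

Define $G_\al(i)=R_{\al^*}(i)\cap\al$. Then $|G_\al(i)|\le|u(i)|$. Given $\al<\ga$, take $\be\ge\al^*,\ga^*$. By \eqref{rec}, for almost all $i$,
\[
G_\ga(i)=R_\be(i)\cap\ga\quad\text{and}\quad G_\al(i)=R_\be(i)\cap\al.
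\]
So $\ov G$ is coherent. Taking $\ga=\al^*$ and using the second half of \eqref{rec}, we get $G_{\al^*}(i)\not\su\al$ for almost all $i$. So $\ov G$ is nontrivial.
\end{proof}

We can now prove (C). Assume that $J$ has a counter-example. We check that the hypothesis of Claim \ref{transfer} holds. For regular $\ka$ this was shown in the proof of (B). For singular $\ka$ it follows from Claims \ref{nec} and \ref{dich}, because $J$ is not somewhere regular. Indeed, if $A$ and $u$ were witnesses, infinitely many of the $\ka>\cf\ka$ bounded sets $\{i\in A:\xi\notin u(i)\}$ would have a common bound, and $u(i)$ would be infinite for $i\in A$ above that bound.

Now (a) trivially implies (b), (b) implies (c) by Claim \ref{nec}, (c) implies (d) by Claim \ref{dich}, and (d) implies (a) by Claims \ref{transfer} and \ref{suff}. This proves Theorem \ref{main}.\qed

\section{The Regular Case}

Recall that $I$ is \emph{$\ka^+$-saturated} if there are no $\ka^+$ positive sets with pairwise intersections in $I$.

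\begin{theorem}\label{classes}
Let $\ka$ be regular.
\begin{enumerate}
\item[(i)] An ultrafilter over $\ka$ has a counter-example if and only if it is regular.
\item[(ii)] If $\ka>\om$, a $\ka$-complete ideal over $\ka$ containing all singletons has a counter-example if and only if it is not $\ka^+$-saturated.
\item[(iii)] Every ideal over $\om$ containing all singletons has a counter-example.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ov G$ is reduced and of width one, the positive sets $\{i:\al\in G_{\al+1}(i)\}$ have pairwise intersections in $I$. So by Fact \ref{reduce} and Theorem \ref{main}(C), a $\ka^+$-saturated ideal has a counter-example if and only if it is somewhere regular. This gives (i). A countably complete ideal is never somewhere regular, so it also gives the ``only if'' in (ii). The ideals in (iii) are somewhere regular, by $u(i)=\{0,\dots,i\}$. The ``if'' in (ii) follows from Claims \ref{tower} and \ref{suff} together with the next claim.
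\end{proof}

This claim may well be folklore. Its proof uses the familiar method of least functions; compare \cite{Kan}.

\begin{claim}
Let $\ka>\om$ be regular and let $I$ be a $\ka$-complete ideal over $\ka$ containing all singletons. If $I$ is not $\ka^+$-saturated, there is a tower modulo $I$.
\end{claim}

\begin{proof}
Suppose there is no tower, so that every $\su_I$-increasing $\la$-sequence stabilizes. Call $\nu:\ka\to\ka$ \emph{large} if $\{i:\nu(i)\le\xi\}\in I$ for all $\xi<\ka$. The identity is large. Any large functions $\nu_\xi$, $\xi<\ka$, have a large $\le_I$-lower bound, namely $i\mapsto\min_\xi\max\{\xi,\nu_\xi(i)\}$.

Some large function is $\le_I$-minimal. Otherwise there is a $\le_I$-decreasing sequence $\seq{\nu_\al:\al<\la}$ with $\nu_{\al+1}\ne_I\nu_\al$ for all $\al$. For each $\al$ the sets $\{i:\nu_\be(i)<\nu_\al(i)\}$ increase modulo $I$ with $\be$, so they are constant modulo $I$ from some $\al^*>\al$ on. Let $\al_0=0$, $\al_{n+1}=\al_n^*$ and $\de=\sup_n\al_n$. For almost all $i$ in the positive set $\{i:\nu_{\de+1}(i)<\nu_\de(i)\}$ we have $\nu_{\de+1}(i)<\nu_{\al_n}(i)$, and hence $\nu_{\al_{n+1}}(i)<\nu_{\al_n}(i)$. By countable completeness some $i$ satisfies this for all $n$, which is absurd.

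Fix a minimal large $\nu$, and positive sets $D_\al$, $\al<\la$, with pairwise intersections in $I$. Let $A_0=\emptyset$. For $0<\be<\la$ fix a surjection $e_\be:\ka\to\be$ and let
\[
A_\be=\{i:i\in D_{e_\be(\xi)}\text{ for some }\xi<\nu(i)\}.
\]
Since $\nu$ is large, $D_\al\su_IA_\be$ for $\al<\be$. Suppose that $B\su A_\be$ and $B\cap D_\al\in I$ for all $\al<\be$. For $i\in B$, replace $\nu(i)$ by the least $\xi$ with $i\in D_{e_\be(\xi)}$. By $\ka$-completeness the new function is still large, so $B\in I$ by minimality. Therefore $A_\be$ is the least upper bound of $\{D_\al:\al<\be\}$ modulo $I$, and $A_\be\cap D_\be\in I$. So the sets $A_\be$ form a tower, a contradiction.
\end{proof}

The non-stationary ideal over a regular $\ka\ge\om_2$ is not $\ka^+$-saturated \cite{GS}, so it has a counter-example. The non-stationary ideal over $\om_1$ has one under $\diamondsuit$, which refutes its $\om_2$-saturation, and has none under Martin's Maximum, which implies its $\om_2$-saturation \cite{FMS}.

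We come to ultrapowers. For a regular ultrafilter $U$ over $\ka$, the principle $\square^{\mathit{fin}}_{\ka,U}$ asserts that there are integers $n_i$ and sets $C_\be(i)\su\be$, for $\be<\ka^+$ and $i<\ka$, such that:
\begin{itemize}
\item $|C_\be(i)|<n_i$;
\item $\{i:\al\in C_\be(i)\}\in U$ whenever $\al<\be$;
\item $C_\al(i)=C_\be(i)\cap\al$ whenever $\al\in C_\be(i)$.
\end{itemize}
By \cite[Theorem 4]{KS2}, it is equivalent to the $\ka^{++}$-universality of $M^\ka/U$ for all structures $M$ in languages of size at most $\ka$.

\begin{theorem}\label{universal}
If $U$ is a regular ultrafilter over a regular cardinal $\ka$, then $\square^{\mathit{fin}}_{\ka,U}$ holds. Hence $M^\ka/U$ is $\ka^{++}$-universal for every structure $M$ in a language of size at most $\ka$.
\end{theorem}

\begin{proof}
By Claim \ref{tower} applied to $J$, Claim \ref{transfer} and Fact \ref{reduce}, there is a reduced coherent sequence $\ov G$ of finite width modulo $U$. Let
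\[
C_\be(i)=\{\al\in G_\be(i):G_\be(i)\cap\al=G_\al(i)\}.
\]
The first requirement holds by finite width. Since $U$ is an ultrafilter, $\{i:\al\in G_{\al+1}(i)\}\in U$, and coherence gives the second. For the third, if $\al\in C_\be(i)$ then $G_\be(i)\cap\al=G_\al(i)$, so for $\ga<\al$ the conditions defining $\ga\in C_\be(i)$ and $\ga\in C_\al(i)$ are the same.
\end{proof}

Conjecture 1 of \cite{KSV2}, which concerns filters generated by $\ka$ sets, is not addressed by this theorem.

\section{The Singular Case}

The hypothesis of Theorem \ref{main}(C) is necessary, and at singular cardinals it can go either way. The ultrafilter in (iii) below is modelled on the example of \cite{KSV1}. The recursion in (ii) is a standard use of square; compare the $\rho$-functions of \cite{Tod}.

\begin{theorem}\label{sing}
Let $\ka$ be singular.
\begin{enumerate}
\item[(i)] $J$ has a counter-example if and only if every somewhere regular ideal over $\ka$ has one.
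\item[(ii)] If $\square_\ka$ holds, then $J$ has a counter-example.
\item[(iii)] If $\cf\ka<\theta<\ka$ and $\theta$ is strongly compact, then $J$ has no counter-example, and some regular ultrafilter over $\ka$ has none.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu=\cf\ka$, and fix an increasing sequence $\seq{\ka_m:m<\mu}$ of infinite cardinals cofinal in $\ka$. Let $E_0$ be the filter of co-bounded subsets of $\mu$. For a filter $E\supseteq E_0$ over $\mu$, an \emph{$E$-matrix} is a family of sets $X_\be(m)\su\be$, for $\be<\la$ and $m<\mu$, such that $|X_\be(m)|\le\ka_m$ and, for all $\al<\be<\la$,
\[
\{m:X_\be(m)\cap\al=X_\al(m)\}\in E,\qquad\{m:\al\notin X_{\al+1}(m)\}\notin E.
\]

\begin{claim}\label{m1}
If there is an $E_0$-matrix, then $J$ has a counter-example.
\end{claim}

\begin{proof}
The intervals $[\ka_m,\ka_m^+)$ are pairwise disjoint. For $\eta<\otp X_\be(m)$ let $P_\be(\ka_m+\eta)$ be the singleton of the $\eta$-th element of $X_\be(m)$. Let all other values of $P_\be$ be empty. If $X_\be(m)\cap\al=X_\al(m)$, then $P_\be(\xi)\cap\al=P_\al(\xi)$ throughout $[\ka_m,\ka_m^+)$. So $\ov P$ is a reduced coherent sequence of width one modulo $J$, and Claim \ref{suff} applies.
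\end{proof}

Fix regular ultrafilters $U_m$ over $\ka_m$, with witnesses $u_m:\ka_m\to[\ka_m]^{<\om}$. On the set $K=\{(m,\xi):m<\mu,\ \xi<\ka_m\}$ define the ideal
\[
I_E=\bigl\{A\su K:\{m:\{\xi:(m,\xi)\in A\}\notin U_m\}\in E\bigr\}.
\]
Since $|K|=\ka$, we may regard $I_E$ as an ideal over $\ka$. Its dual filter is regular, by $u(m,\xi)=u_m(\xi)$, and is an ultrafilter if $E$ is.

\begin{claim}\label{m2}
If $I_E$ has a counter-example, then there is an $E$-matrix.
\end{claim}

\begin{proof}
By Claim \ref{nec} there is a reduced coherent $\ov F$ modulo $I_E$. Put
\[
X_\be(m)=\{\al<\be:\{\xi:\al\in F_\be(m,\xi)\}\in U_m\}.
\]
This set is covered by $\ka_m$ finite sets. If $F_\be(m,\xi)\cap\al=F_\al(m,\xi)$ for $U_m$-almost all $\xi$, then $X_\be(m)\cap\al=X_\al(m)$; by coherence the set of such $m$ is in $E$. The last requirement on a matrix says exactly that $\ov F$ is reduced.
\end{proof}

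One direction of (i) is contained in Theorem \ref{main}(C). The other follows from Claims \ref{m2} and \ref{m1} with $E=E_0$.

For (ii) we build an $E_0$-matrix. As $\ka$ is singular, $\square_\ka$ provides clubs $C_\be\su\be$ of order type less than $\ka$, for limit $\be<\la$, such that $C_\ga=C_\be\cap\ga$ whenever $\ga<\be$ is a limit point of $C_\be$. Let $X_0(m)=\emptyset$ and $X_{\be+1}(m)=X_\be(m)\cup\{\be\}$. For limit $\be$, let $X_\be(m)=\emptyset$ if $\otp C_\be>\ka_m$, and otherwise let
\[
X_\be(m)=\bigcup\{X_{\ga'}(m)\sm\ga:\ga<\ga'\text{ are consecutive in }C_\be\cup\{0\}\}.
\]
Then $|X_\be(m)|\le\ka_m$. We check by induction on $\be$ that for each $\ga<\be$ we have $X_\be(m)\cap\ga=X_\ga(m)$ for all large $m$. Successor steps are clear. For limit $\be$ it is enough to treat $\ga\in C_\be\cup\{0\}$, which we do by induction on $\ga$. The case $\ga=0$ is trivial, and at a limit point of $C_\be$ the equality holds as soon as $\ka_m\ge\otp C_\be$. If it holds for $\ga$, and $\ga'$ is the next point, then for all large $m$
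\[
X_\be(m)\cap\ga'=X_\ga(m)\cup(X_{\ga'}(m)\sm\ga)=X_{\ga'}(m).
\]
So we have an $E_0$-matrix, and Claim \ref{m1} gives (ii).

For (iii), let $E\supseteq E_0$ be an ultrafilter. By Claim \ref{m2} and (i), it suffices to show that there is no $E$-matrix. Suppose there is one. Let $W$ be a $\theta$-complete ultrafilter over $\la$ containing the co-bounded sets. Since $2^\mu<\theta$, for each $\al$ there is $B_\al\in E$ such that
\[
\{m:X_\be(m)\cap\al=X_\al(m)\}=B_\al\quad\text{for $W$-almost all }\be.
\]
Fix $B$ and an unbounded $H\su\la$ with $B_\al=B$ for all $\al\in H$. Comparing $\al<\ga$ in $H$ with a common $\be$, we get $X_\ga(m)\cap\al=X_\al(m)$ for all $m\in B$. So for $m\in B$ the sets $X_\al(m)$, $\al\in H$, increase under inclusion. They have size less than $\ka$, and hence are eventually constant. As $\mu<\la$, they are constant from some $\al\in H$ on for all $m\in B$ at once. Take $\ga\in H$ above $\al+1$. By the definition of a matrix, some $m\in B$ satisfies
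\[
\al\in X_{\al+1}(m)\su X_\ga(m)=X_\al(m)\su\al,
\]
a contradiction.
\end{proof}

If $V=L$, then $\square_\ka$ holds for every $\ka$ \cite{Jensen} and every uniform ultrafilter is regular \cite{Donder}. So in $L$ every uniform ultrafilter over every infinite cardinal has a counter-example.

One point is left open. When $\ka$ is singular and $J$ has no counter-example, Theorem \ref{main}(A) still characterizes the ideals which have one. We do not know whether in this case ``well-founded'' can be dropped, or replaced by ``of finite width''.

\end{document}
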